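\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{On toric disk cotangent bundles of the two-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
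We show that the open disk cotangent bundle of a Finsler two-torus is symplectomorphic to a toric domain if and only if the metric has no conjugate points. For an arbitrary Finsler metric, we determine all toric domains that embed incompressibly in the disk bundle: the shape invariant is the only obstruction. Both results come from constructing action-angle coordinates without assuming that the geodesic flow is smoothly integrable. As an application, the Gromov width of the disk bundle of a reversible Finsler two-torus is at least twice the systole, and this bound is sharp.
\end{abstract}

\section{Introduction}

Symplectic embedding problems are best understood for toric domains. Much of what is known about other domains was obtained by recognizing them as toric, as happened for the lagrangian bidisk \cite{ramos}, for other lagrangian products \cite{rs,ors} and for certain subsets of $T^*S^2$ \cite{fr}. These identifications start from an explicit integrable system. Without one, two basic questions arise. When is a given domain toric? If it is not, which toric domains does it contain?

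This paper treats both questions for all Finsler disk cotangent bundles of the two-torus. The first has a purely dynamical answer. The second, for incompressible embeddings, is governed by the stable norm (see Theorem \ref{thm:main}). No curvature, symmetry or integrability assumption is made.

\subsection{Disk cotangent bundles}

Let $\T^2=\R^2/\Z^2$. We equip $T^*\T^2=\T^2\times\R^2$ with $\lambda=p\cdot dx$, $\omega=d\lambda$ and the volume form $\omega^2/2$, and we identify $H^1(\T^2;\R)$ with $\R^2$. Finsler metrics are smooth and strongly convex away from the zero section. They need not be reversible.

\begin{definition}
Let $F$ be a Finsler metric on $\T^2$ with dual metric $F^*$. Its \emph{disk cotangent bundle} is $D_F=\{F^*<1\}$, and its \emph{shape} is the open convex set
\[\Omega_F=\{[\eta]\mid \eta\text{ is a smooth closed 1-form with graph in }D_F\}\subset\R^2.\]
The \emph{toric domain} over an open set $A\subset\R^2$ is $X_A=\T^2\times A$. An embedding of $X_A$ is \emph{incompressible} if its restriction to each torus $\T^2\times\{a\}$ is injective on $\pi_1$.
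\end{definition}

For $g$ in the affine group $GL(2,\Z)\ltimes\R^2$, the domains $X_A$ and $X_{g(A)}$ are symplectomorphic. Our main result is the following.

\begin{thm}\label{thm:main}
Let $F$ be a Finsler metric on $\T^2$.
\begin{enumerate}[label=(\roman*)]
\item Let $A\subset\R^2$ be open and connected. There is an incompressible symplectic embedding $X_A\hookrightarrow D_F$ if and only if $g(A)\subset\Omega_F$ for some $g\in GL(2,\Z)\ltimes\R^2$.
\item $D_F$ is symplectomorphic to a toric domain if and only if $F$ has no conjugate points. In that case $D_F\cong X_{\Omega_F}$.
\end{enumerate}
\end{thm}

\begin{rmk}
The obstruction in (i) is the shape invariant of Sikorav \cite{sik} and Eliashberg \cite{eli}. It is complete for flat metrics, where $D_F$ is itself a product. See \cite{zz} for a recent study of product domains in $T^*\T^2$. For general $F$, Paternain, Polterovich and Siburg \cite{pps} determined which classes are realized by a single lagrangian torus in $D_F$, and the volume growth theorem of Burago and Ivanov \cite{bi} gives $\area(\Omega_F)\le\vol(D_F)$. Part (i) says that this inequality is realized by a symplectic embedding. As far as we know, this is new.
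\end{rmk}

\begin{rmk}
Riemannian two-tori without conjugate points are flat \cite{hopf}, but the Finsler ones form an infinite-dimensional family \cite{bus,chen}. Their unit cotangent bundles carry a continuous foliation by invariant graphs (cf.\ \cite{ck,aabz}). To our knowledge it is open whether this foliation is always smooth, and whether the geodesic flow is smoothly conjugate to a flat one (cf.\ \cite{chen}). Part (ii) settles the counterpart of this problem for the interior of the disk bundle. It does not produce a conjugacy on the boundary, and we make no claim about tori of higher dimension.
\end{rmk}

\subsection{Toric domains inside $D_F$}

Call a symplectic embedding $\phi$ \emph{exact} if $\phi^*\lambda-\lambda$ is exact. The constructive content of Theorem \ref{thm:main} is contained in the next two results, which are proved in Section \ref{sec:constr}.

\begin{thm}\label{thm:emb}
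For every Finsler metric $F$ on $\T^2$, there is an exact, incompressible symplectic embedding $X_{\Omega_F}\hookrightarrow D_F$.
\end{thm}

\begin{thm}\label{thm:nocp}
If $F$ has no conjugate points, there is an exact symplectomorphism $X_{\Omega_F}\cong D_F$.
\end{thm}

We also need a standard description of the shape. Let $d_F$ be the distance on $\R^2$ induced by the lift of $F$.

\begin{lemma}\label{lem:dist}
A class $c$ lies in $\Omega_F$ if and only if there are $r\in\,]0,1[$ and $C>0$ such that
\begin{equation}\label{eq:dist}
c\cdot(y-x)\le r\,d_F(x,y)+C\quad\text{for all }x,y\in\R^2.
\end{equation}
\end{lemma}

\begin{proof}
If the graph of $c+du$ lies in $D_F$, integrating this form along a minimizing geodesic gives \eqref{eq:dist}. Conversely, \eqref{eq:dist} shows that $v(y)=\inf_x\,(c\cdot x+r\,d_F(x,y))$ is finite. The function $v(y)-c\cdot y$ is periodic and $v(y')-v(y)\le r\,d_F(y,y')$. Hence $F^*(dv)\le r$ almost everywhere. Since $F^*$ is continuous and fiberwise convex, a fine mollification of $dv$ has its graph in $D_F$.
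\end{proof}

\subsection{Obstructions}

The following proposition combines two known results.

\begin{prop}\label{prop:obs}
If $A$ is connected and $\psi:X_A\to D_F$ is an incompressible symplectic embedding, then $g(A)\subset\Omega_F$ for some $g\in GL(2,\Z)\ltimes\R^2$.
\end{prop}

\begin{proof}
Let $\psi_a=\psi(\cdot,a)$. Its projection to $\T^2$ acts on $\pi_1$ by an integer matrix $N$ with $\det N\neq0$. Since $\psi^*\lambda-\lambda$ is closed, $[\psi_a^*\lambda]=a+b$ for some $b\in\R^2$. Both $N$ and $b$ are independent of $a$. Set $g(a)=N^{-T}(a+b)$. The fiberwise translate $L=\psi_a(\T^2)-g(a)$ is then an exact lagrangian torus.

By \cite{dgi}, every exact lagrangian torus in $T^*\T^2$ is Hamiltonian isotopic to the zero section. In particular $N\in GL(2,\Z)$. By \cite{pps}, a fiberwise convex open set that contains such a torus also contains the graph of a smooth exact form. Applying this to $D_F-g(a)\supset L$ gives $g(a)\in\Omega_F$.
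\end{proof}

Conjugate points allow us to remove volume without shrinking the shape.

\begin{lemma}\label{lem:dent}
If $F$ has conjugate points, there is a Finsler metric $F'$ with $\vol(D_{F'})<\vol(D_F)$ and $\Omega_F\subset\Omega_{F'}$.
\end{lemma}

\begin{proof}
Some geodesic segment in $\R^2$, of length $T$ say, is not minimizing. Choose a closed neighborhood $W$ of its initial direction in the bundle of oriented directions of $\T^2$, so small that no lifted geodesic of length $T$ starting in $W$ is minimizing. Let $\chi\ge0$ be a nonzero smooth function of the direction, supported in $W$, and set $F'=(1-\epsilon\chi)F$.

For small $\epsilon>0$, $F'$ is a Finsler metric. By compactness of $W$ and continuous dependence, no lifted $F'$-geodesic of length $T$ starting in $W$ is $F'$-minimizing. So the direction of an $F'$-minimizing segment can lie in $W$ only during its last $T$ units of length. Hence $d_F\le d_{F'}+C$ for a constant $C$, and Lemma \ref{lem:dist} gives $\Omega_F\subset\Omega_{F'}$. Finally, $F'\le F$ and $F'\ne F$, so $\vol(D_{F'})<\vol(D_F)$.
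\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Theorem \ref{thm:emb} and Proposition \ref{prop:obs}. One implication in (ii) is Theorem \ref{thm:nocp}.

For the other, suppose that $D_F\cong X_A$. Then $A$ is connected and the symplectomorphism is incompressible, so $\vol(D_F)=\area(A)\le\area(\Omega_F)$ by Proposition \ref{prop:obs}. If $F$ had conjugate points, take $F'$ as in Lemma \ref{lem:dent}. Theorem \ref{thm:emb} applied to $F'$ would give
\[\area(\Omega_F)\le\area(\Omega_{F'})\le\vol(D_{F'})<\vol(D_F),\]
a contradiction.
\end{proof}

\subsection{Outline of the paper}

Section \ref{sec:cap} deduces consequences for symplectic capacities and for the classification of disk bundles. Section \ref{sec:constr}, which does not depend on Section \ref{sec:cap}, proves Theorems \ref{thm:emb} and \ref{thm:nocp}.

\section{Symplectic capacities}\label{sec:cap}

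We normalize capacities so that the ball $\{\pi|z|^2<1\}$ and the cylinder $\{\pi|z_1|^2<1\}$ in $\mathbb C^2$ both have capacity $1$. The smallest normalized capacity is the Gromov width $c_G$. Let $\sys(F)$ be the length of a shortest non-contractible closed curve. We say that $F$ is \emph{swept out by systoles} if some diffeomorphism of $\T^2$ takes every circle $\{x_2=\text{const}\}$ to a curve of length $\sys(F)$.

\begin{thm}\label{thm:cap}
Every reversible Finsler metric $F$ on $\T^2$ satisfies
\[c_G(D_F)\ge2\sys(F).\]
If $F$ is swept out by systoles, then every normalized capacity of $D_F$ equals $2\sys(F)$.
\end{thm}

Comparing volumes gives $\vol(D_F)\ge2\sys(F)^2$, which is the sharp Finsler version of Loewner's inequality \cite{sab}. For the Gromov width of flat tori, see \cite{brocic,zz}.

\begin{proof}
Let $s=\sys(F)$, and let $\|a\|=\lim_{t\to\infty}d_F(0,ta)/t$ be the stable norm, with open unit ball $B$. Since $d_F(x,y)=\|y-x\|+o(|y-x|)$, Lemma \ref{lem:dist} shows that $\Omega_F$ is the interior of the polar body $B^\circ$.

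On the two-torus, the iterates of a shortest closed curve in a homotopy class are shortest in their own classes (\cite{hed}; see \cite{sab} for the Finsler setting). Hence $\|a\|\ge s$ for $a\in\Z^2\smallsetminus\{0\}$, and $\frac s2B$ projects injectively to $\T^2$. By Theorem \ref{thm:emb}, the lagrangian product $\frac s2B\times\Omega_F$ embeds in $D_F$. By \cite{oai}, $\operatorname{int}K\times\operatorname{int}K^\circ$ has Gromov width $4$ for every origin-symmetric convex body $K$. Therefore $c_G(D_F)\ge2s$.

If $F$ is swept out by systoles, parametrize these curves with constant speed. This gives coordinates in which $F(\pm\partial_{x_1})=s$. Then $D_F\subset\{|p_1|<s,\ |p_2|<R\}$ for some $R$. This product of annuli embeds in a cylinder of capacity $2s$.
\end{proof}

\begin{example}
Let $G\ge1$ be any smooth function on $\T^2$. The metric $dx_1^2+G(x)\,dx_2^2$ has systole $1$ and is swept out by systoles. So every normalized capacity of its disk bundle equals $2$. By Theorem \ref{thm:main} and \cite{hopf}, this disk bundle is toric only when the metric is flat.
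\end{example}

\begin{cor}
Let $F$ and $F'$ be Finsler metrics on $\T^2$, and suppose that $F$ has no conjugate points. Then $D_F\cong D_{F'}$ if and only if $F'$ has no conjugate points and $g(\Omega_F)=\Omega_{F'}$ for some $g\in GL(2,\Z)\ltimes\R^2$.
\end{cor}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:nocp}. If $D_F\cong D_{F'}$, then Theorem \ref{thm:main} shows that $F'$ has no conjugate points and that $g(\Omega_F)\subset\Omega_{F'}$ for some $g$. These open convex sets have the same area, so they coincide.
\end{proof}

\section{From Finsler metrics to toric domains}\label{sec:constr}

We now prove Theorems \ref{thm:emb} and \ref{thm:nocp}. The argument has four steps.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item A smooth foliation by graphs of closed forms has global action-angle coordinates (Section \ref{sec:aa}).
\item For any $F$, the solutions of an elliptic equation depending on a parameter $k$ form such a foliation. Each leaf with class in $\Omega_F$ lies in $D_F$ once $k$ is large (Section \ref{sec:pde}).
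\item An exhaustion argument turns this family of foliations into a single embedding (Section \ref{sec:exh}).
\item If $F$ has no conjugate points, weighted averages of its periodic invariant tori foliate all of $D_F$ (Section \ref{sec:nocp}).
\end{enumerate}

\subsection{Foliations by graphs}\label{sec:aa}

\begin{lemma}\label{lem:aa}
Let $A\subset\R^2$ be open, let $u:\T^2\times A\to\R$ be smooth, and set $\eta_c=c+d_xu(\cdot,c)$. Suppose that $c\mapsto\eta_c(x)$ is an injective immersion for each $x$. Then
\[\phi\big(x+\partial_cu(x,c),\,c\big)=(x,\eta_c(x))\]
defines an exact symplectomorphism from $X_A$ onto the union of the graphs of the $\eta_c$.
\end{lemma}

\begin{proof}
For fixed $c$, the map $x\mapsto y=x+\partial_cu(x,c)$ has derivative $(\partial_c\eta_c)^T$, so it is a covering of $\T^2$. It is homotopic to the identity, hence a diffeomorphism. Thus $\phi$ is well defined and is a diffeomorphism onto its image. It is exact because $\eta_c\cdot dx=c\cdot dy+d(u-c\cdot\partial_cu)$.
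\end{proof}

The next lemma is where dimension two is used. It is well known in the theory of planar elliptic equations (cf.\ \cite{an}). We identify 1-forms with vector fields by the flat metric.

\begin{lemma}\label{lem:zero}
Let $B$ be a smooth field of positive definite symmetric matrices on $\T^2$. If $\alpha$ is a smooth closed 1-form with $\dv(B\alpha)=0$ and $[\alpha]\neq0$, then $\alpha$ has no zeros.
\end{lemma}

\begin{proof}
Near a zero $x_0$, choose affine coordinates with $x_0=0$ and $B(x_0)=I$. By the theorem of Hartman and Wintner \cite{hw}, either $\alpha$ vanishes near $x_0$, or $\alpha=dP+o(|x|^{m-1})$ for a nonzero homogeneous harmonic polynomial $P$ of degree $m\ge2$. The points of the first kind form an open and closed set, which is empty since $\alpha\not\equiv0$. So every zero is isolated and has index $1-m<0$. By the Poincar\'e--Hopf theorem, there are none.
\end{proof}

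\subsection{A family of foliations of $T^*\T^2$}\label{sec:pde}

Fix $F$. Let $H$ be a regularized maximum of the three functions
\[\tfrac14+\epsilon|p|^2,\qquad (F^*)^2,\qquad \Lambda(|p|^2-R^2),\]
where $\epsilon$ and the regularization parameter are small, and $\Lambda$ and $R$ are large. Then:
\begin{itemize}[leftmargin=*]
\item $H$ is smooth and positive, and $D_F=\{H<1\}$;
\item $\kappa I\le H_{pp}\le\kappa^{-1}I$ for some $\kappa>0$;
\item $H=\Lambda(|p|^2-R^2)$ outside a compact set.
\end{itemize}

Choose a smooth function $\tau:\R\to\R$ with $\tau(t)=t$ for $t\le1$, with $0\le\tau'\le1$, and with $\tau'(t)=0$ for $t\ge2$. For real $k\ge1$, set
\[\sigma_k=e^{k\tau},\qquad\Phi_k(t)=\int_{-\infty}^t\sigma_k,\qquad L_k=\Phi_k\circ H.\]
For $c\in\R^2$, let $u^k_c$ be the minimizer of $\int_{\T^2}L_k(x,c+du)\,dx$ among functions of mean zero, and put $\eta^k_c=c+du^k_c$. This is a truncated version of the variational problem used by Evans \cite{evans} to approximate weak KAM solutions.

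For fixed $k$, the Hessian $(L_k)_{pp}$ is bounded and uniformly positive, and $L_k$ does not depend on $x$ for large $p$. So the minimizer exists and is unique. It is smooth by difference quotients, the De Giorgi--Nash--Moser theorem and Schauder estimates (cf.\ \cite{gt}). It solves
\begin{equation}\label{eq:el}
\dv\big((L_k)_p(x,\eta^k_c)\big)=0.
\end{equation}
The linearization of \eqref{eq:el} is invertible on H\"older functions of mean zero. By the implicit function theorem, $u^k_c(x)$ is smooth in $(x,c,k)$.

\begin{prop}\label{prop:fol}
For all $k$ and $x$, the map $c\mapsto\eta^k_c(x)$ is an injective immersion of $\R^2$.
\end{prop}

\begin{proof}
For $c\ne c'$, the form $\alpha=\eta^k_c-\eta^k_{c'}$ has class $c-c'$. By \eqref{eq:el}, it satisfies $\dv(B\alpha)=0$ with $B=\int_0^1(L_k)_{pp}(x,\eta^k_{c'}+t\alpha)\,dt$. Similarly, the derivative of $\eta^k_c$ with respect to $c$ in a direction $v\ne0$ has class $v$, and satisfies such an equation with $B=(L_k)_{pp}(x,\eta^k_c)$. By Lemma \ref{lem:zero}, neither form vanishes anywhere.
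\end{proof}

The following estimate is an adaptation of the gradient estimate in \cite{evans}.

\begin{lemma}\label{lem:sup}
There is a constant $C_0$, depending only on $H$, such that for all $c$ and $k\ge1$ the function $h(x)=H(x,\eta^k_c(x))$ satisfies
\[e^{k\max h}\le C_0k^4\int_{\T^2}e^{kh}.\]
\end{lemma}

\begin{proof}
All constants below depend only on $H$. Write $\sigma=\sigma_k$ and $V(x)=H_p(x,\eta^k_c(x))$, so that \eqref{eq:el} reads $\dv(\sigma(h)V)=0$. Let $m\ge k$ and $w(t)=e^{mt}/\sigma(t)$. Then $\sigma'\ge0$ and $w'\ge0$.

For vector fields $Y,Z$ on $\T^2$ we have $\int\dv Y\dv Z=\int\tr(DY\,DZ)$. Taking $Y=\sigma(h)V$ and $Z=w(h)V$ gives
\[0=\int\sigma'w'\,(V\cdot\nabla h)^2+(\sigma w)'\,\nabla h\cdot(DV)V+\sigma w\,\tr\big((DV)^2\big).\]
The first term is nonnegative, so
\begin{equation}\label{eq:boch}
m\int e^{mh}\,\nabla h\cdot(DV)V+\int e^{mh}\tr\big((DV)^2\big)\le0.
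\end{equation}

Let $P=H_{pp}$ and $Q=H_{px}$, evaluated along $\eta^k_c$, and let $S$ be the Hessian of $u^k_c$. Then $DV=PS+Q$ and $\nabla h=H_x+SV$. Hence
\[(DV)V=P\nabla h+(QV-PH_x).\]
The last bracket is bounded, because $Q$ and $H_x$ vanish for large $p$. Moreover, $\tr(PSPS)=|P^{1/2}SP^{1/2}|^2\ge\kappa^2|S|^2$, so
\[\tr\big((DV)^2\big)\ge\kappa^2|S|^2-C|S|-C\ge-C'.\]
Inserting these facts in \eqref{eq:boch} and using $m\ge1$, we obtain
\[\int e^{mh}|\nabla h|^2\le C_1\int e^{mh}.\]

Now apply the Sobolev inequality $\|f\|_{L^4}^2\le C(\|\nabla f\|_{L^2}^2+\|f\|_{L^2}^2)$ to $f=e^{mh/2}$. This gives
\[\|e^h\|_{L^{2m}}\le(C_2m^2)^{1/m}\|e^h\|_{L^m}.\]
Iterating with $m=2^jk$ for $j=0,1,2,\dots$ proves the lemma with $C_0=16C_2^2$.
\end{proof}

\begin{cor}\label{cor:inside}
For each compact set $A\subset\Omega_F$ there is $k(A)$ such that the graph of $\eta^k_c$ lies in $D_F$ for all $c\in A$ and $k\ge k(A)$.
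\end{cor}

\begin{proof}
A closed form with graph in $D_F$ stays there after adding a small constant form. By compactness, there is $\delta>0$ such that each $c\in A$ has a representative along which $H\le1-\delta$.

We have $k\Phi_k(t)\ge e^{k\min(t,1)}$, with equality for $t\le1$. So the minimality of $u^k_c$ gives $\int e^{k\min(h,1)}\le e^{k(1-\delta)}$. Suppose that $M=\max h\ge1$. Then
\[\int e^{kh}\le e^{k(M-1)}\int e^{k\min(h,1)}\le e^{k(M-\delta)},\]
and Lemma \ref{lem:sup} yields $1\le C_0k^4e^{-k\delta}$. This fails for all large $k$.
\end{proof}

\subsection{Constructing the embedding}\label{sec:exh}

To pass to the limit we use isotopy extension along a compact exhaustion, as in \cite{mcduff}, \cite{ramos} and \cite[Section 3.2]{rs}.

\begin{proof}[Proof of Theorem \ref{thm:emb}]
Proposition \ref{prop:fol} and Lemma \ref{lem:aa} give exact symplectic embeddings $\phi_k:X_{\R^2}\to T^*\T^2$. They depend smoothly on $k$ and take $\T^2\times\{c\}$ to the graph of $\eta^k_c$.

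Exhaust $\Omega_F$ by compact convex sets $A_j$ with $A_j\subset\operatorname{int}A_{j+1}$, and choose increasing numbers $k_j\ge k(A_j)$. For $k\in[k_j,k_{j+1}]$, the isotopy $\phi_k$ keeps $\T^2\times A_j$ inside $D_F$, by Corollary \ref{cor:inside}. Since each $\phi_k$ is exact, the isotopy is generated by a Hamiltonian on its image. Cutting off this Hamiltonian gives a compactly supported Hamiltonian diffeomorphism $\chi_j$ of $D_F$ with
\[\chi_j\circ\phi_{k_j}=\phi_{k_{j+1}}\quad\text{on }\T^2\times A_j.\]
Define $\psi_j=\chi_1^{-1}\circ\dots\circ\chi_{j-1}^{-1}\circ\phi_{k_j}$ on $\T^2\times A_j$. Then $\psi_{j+1}$ extends $\psi_j$. The union of the $\psi_j$ is an exact symplectic embedding of $X_{\Omega_F}$ in $D_F$. It is incompressible because the image of each torus is isotopic to a graph.
\end{proof}

\subsection{Tori without conjugate points}\label{sec:nocp}

Assume from now on that $F$ has no conjugate points, and write $d=d_F$. By the Cartan--Hadamard argument (cf.\ \cite[Chapter 9]{bcs}), any two points of $\R^2$ are joined by a unique geodesic. All geodesics in $\R^2$ are minimizing, and $d$ is smooth off the diagonal. We parametrize geodesics by arc length and identify unit vectors with unit covectors by the Legendre transform. Let $D_x$ be the fiber of $D_F$ over $x$.

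For $a\in\Z^2\smallsetminus\{0\}$, let $\eta_a(x)\in\partial D_x$ be the initial covector of the geodesic from $x$ to $x+a$. This defines a smooth 1-form $\eta_a$ on $\T^2$. The next lemma collects facts that go back to Busemann \cite{bus} (cf.\ \cite{ck,aabz}). We include a proof.

\begin{lemma}\label{lem:per}
Each form $\eta_a$ is closed, depends only on the direction of $a$, and satisfies $[\eta_a]\notin\Omega_F$. For each $x$, the assignment $a/|a|\mapsto\eta_a(x)$ extends to an orientation-preserving homeomorphism $g_x:S^1\to\partial D_x$.
\end{lemma}

\begin{proof}
We divide the proof into three claims.

\begin{claim}\label{cl:closed}
The function $x\mapsto d(x,x+a)$ is a constant $\ell_a$, and the first sentence of the lemma holds.
\end{claim}

At a critical point $x$ of this periodic function, the first variation formula shows that the geodesic from $x$ to $x+a$ projects to a closed geodesic. Its lift is minimizing, so $d(x,x+na)=n\,d(x,x+a)$ for all $n\ge1$. For two critical points $x$ and $x'$, the difference $d(x,x+na)-d(x',x'+na)$ is bounded in $n$. So all critical values coincide, and the function is constant.

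Every point is therefore critical. It follows that $\eta_{na}=\eta_a$ for $n\geq1$, and that the graph of $\eta_a$ is a union of closed orbits. An invariant surface in a regular three-dimensional energy level is lagrangian, so $\eta_a$ is closed. Integrating along one of the closed geodesics gives $[\eta_a]\cdot a=\ell_a$, whereas $c\cdot a<\ell_a$ for every $c\in\Omega_F$. This proves the claim.

\begin{claim}\label{cl:order}
The assignment $a/|a|\mapsto\eta_a(x)$ is injective and preserves cyclic order.
\end{claim}

The geodesic ray with initial covector $\eta_a(x)$ stays at bounded distance from the half-line $x+\R_{\ge0}\,a$. So distinct directions give distinct rays, and these meet only at $x$. Three such rays first hit a large circle in the cyclic order in which they leave $x$. This is also the cyclic order of the corresponding half-lines. The Legendre transform preserves cyclic order, so the claim follows.

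\begin{claim}\label{cl:dense}
The covectors $\eta_a(x)$ are dense in $\partial D_x$.
\end{claim}

Let $\gamma$ be the geodesic starting at $x$ with covector $p\in\partial D_x$. By Poincar\'e recurrence, there are geodesics $\gamma_n\to\gamma$, times $t_n\to\infty$ and vectors $a_n\in\Z^2\smallsetminus\{0\}$ such that
\[\gamma_n(t_n)-\gamma_n(0)-a_n\to0.\]
Let $v_n$ be the primitive of $\eta_{a_n}$ on $\R^2$ that vanishes at $x$. It satisfies $v_n(z)-v_n(y)\le d(y,z)$, so the function $t-v_n(\gamma_n(t))$ is nondecreasing. By Claim \ref{cl:closed}, both $t_n$ and $v_n(\gamma_n(t_n))-v_n(\gamma_n(0))$ equal $\ell_{a_n}+o(1)$. Hence $v_n(\gamma_n(1))-v_n(\gamma_n(0))\to1$.

Pass to a subsequence along which $v_n\to v$ locally uniformly and $\eta_{a_n}(x)\to p'$. Let $\beta$ be the geodesic with $\beta(0)=x$ and covector $p'$ there. Then
\[v(\gamma(1))-v(x)=1\quad\text{and}\quad v(x)-v(\beta(-1))=1.\]
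So $d(\beta(-1),\gamma(1))\ge2$, and $\beta|_{[-1,0]}$ followed by $\gamma|_{[0,1]}$ is minimizing. It has no corner, so $p'=p$. This proves the claim.

By Claims \ref{cl:order} and \ref{cl:dense}, we have a bijection between dense subsets of two circles that preserves cyclic order. It extends to an orientation-preserving homeomorphism.
\end{proof}

We now fill $D_F$ by averaging the forms $\eta_a$. Cyclic ordering of covectors is the mechanism behind the area estimate in \cite{bi}. The determinant computation below is the one behind the injectivity criterion for toric patches in \cite{cgs}.

\begin{proof}[Proof of Theorem \ref{thm:nocp}]
Enumerate the primitive vectors of $\Z^2$ as $a_1,a_2,\dots$. Write $e_j=a_j/|a_j|$ and $\eta_j=\eta_{a_j}$, and set $m_j=2^{-j}/(1+\|\eta_j\|_{C^j})$. For $\xi\in\R^2$, define
\[w_j(\xi)=\frac{m_j\exp(\xi\cdot e_j)}{\sum_im_i\exp(\xi\cdot e_i)},\qquad\theta_\xi=\sum_jw_j(\xi)\,\eta_j.\]
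By the choice of the $m_j$, these series converge with all derivatives on compact sets. So $\theta_\xi$ is closed and $\theta_\xi(x)$ is smooth in $(x,\xi)$. By strict convexity, $\theta_\xi(x)\in D_x$.

Fix $x$. We first show that $\xi\mapsto\theta_\xi(x)$ is a local diffeomorphism. Its derivative is
\[\sum_jw_j\,\eta_je_j^T-\Big(\sum_jw_j\eta_j\Big)\Big(\sum_jw_je_j\Big)^T,\]
where the $\eta_j$ are evaluated at $x$. This has the same determinant as the $3\times3$ matrix $\sum_jw_j\binom1{\eta_j}\binom1{e_j}^T$. Writing $[p,q,r]=\det(q-p,r-p)$, the Cauchy--Binet formula gives
\[\det\partial_\xi\theta_\xi(x)=\sum_{i<j<l}w_iw_jw_l\,[\eta_i,\eta_j,\eta_l]\,[e_i,e_j,e_l].\]
By Lemma \ref{lem:per}, the two triples in each term consist of distinct points on strictly convex curves, in the same cyclic order. So every term is positive.

Next we show that this map is proper as a map to $D_x$. Suppose that $|\xi_n|\to\infty$ and $\xi_n/|\xi_n|\to e$. The $e_j$ are dense in $S^1$, so the measures $\sum_jw_j(\xi_n)\delta_{e_j}$ converge weakly to $\delta_e$. Since $\eta_j(x)=g_x(e_j)$, we obtain
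\begin{equation}\label{eq:lim}
\theta_{\xi_n}(x)\to g_x(e)\in\partial D_x.
\end{equation}
Thus $\xi\mapsto\theta_\xi(x)$ is a covering $\R^2\to D_x$, and hence a diffeomorphism. In other words, the graphs of the $\theta_\xi$ foliate $D_F$.

It remains to parametrize the leaves by their classes $c(\xi)=[\theta_\xi]\in\Omega_F$. The forms $\theta_\xi-\theta_{\xi'}$ with $\xi\ne\xi'$, and the derivatives of $\theta_\xi$ with respect to $\xi$ in nonzero directions, are closed and vanish nowhere. So they are not exact, and $c$ is an injective local diffeomorphism.

The class of a closed form is its mean over $\T^2$. For $\xi_n$ as above, \eqref{eq:lim} and dominated convergence therefore give $c(\xi_n)\to\int_{\T^2}g_x(e)\,dx$. The classes $[\eta_{j_n}]$ have the same limit whenever $e_{j_n}\to e$. They lie outside the open set $\Omega_F$, so the limit does too. Hence $c:\R^2\to\Omega_F$ is proper, and it is a diffeomorphism.

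Lemma \ref{lem:aa}, applied to the forms $\theta_\xi$ indexed by their classes, now gives an exact symplectomorphism $X_{\Omega_F}\to D_F$.
\end{proof}

\end{document}
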